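\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title{Random walks on modules over arbitrary finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
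\newtheorem{example}[Thm]{Example}


\begin{document}

\begin{abstract}
Ayyer and Steinberg found the spectra of the coin-toss walk and the affine walk on a finite module over a finite commutative ring. We remove the commutativity hypothesis. For every finite ring and every finite module we give all the eigenvalues of both walks, with their multiplicities, when the law of the translation is constant on associates and the law of the multiplier is constant on similarity classes. This also completes the partial spectrum obtained by Ayyer and Singla for noncommutative rings. The main new ingredient is that every irreducible complex representation of the multiplicative monoid of a finite ring is multiplicity-free on the group of units.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of Markov chains that use both operations of a ring goes back to Chung, Diaconis and Graham~\cite{CDG}, who analyzed the recursion $X_{n+1}=a_nX_n+b_n$ modulo an integer. Ayyer and Singla~\cite{AS1} passed to arbitrary finite commutative rings, and found the eigenvalues of a chain which at each step either adds a uniform element or multiplies by a random one. Ayyer and Steinberg~\cite{ASt} extended this to finite modules over finite commutative rings, to non-uniform additive steps and to affine recursions.

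Much less is known without commutativity. Ayyer and Singla~\cite{AS2} treated the chain on a finite ring $R$ with uniform additive step and conjugation-invariant multiplier. They obtained the eigenvalues belonging to the unit ideal and to those principal left ideals whose generators afford a multiplicity-free permutation representation of the group of units. This gives the whole spectrum for $2\times 2$ matrices over a field, but the condition already fails for $3\times 3$ matrices, and they left the general case open. Here we determine the whole spectrum for all finite rings and modules, and for all the additive steps allowed in~\cite{ASt}.

Throughout, $R$ is a finite ring with identity, $G=U(R)$ is its group of units and $V$ is a finite left $R$-module. Given probabilities $P$ on $V$ and $Q$ on $R$, the two chains of~\cite{ASt} on the state space $V$ are as follows.

\subsection*{Coin-toss walk}
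With probability $\alpha$, the state $x$ is replaced by $x+b$, where $b$ has law $P$. Otherwise it is replaced by $ax$, where $a$ has law $Q$.

\subsection*{Affine walk}
The state $x$ is replaced by $ax+b$, where $a$ and $b$ are independent with laws $Q$ and $P$.

\bigskip
We say that $P$ is \emph{constant on associates} if $P(ub)=P(b)$, and that $Q$ is \emph{constant on similarity classes} if $Q(uau\inv)=Q(a)$, for all $u\in G$, $b\in V$ and $a\in R$. The first condition is the hypothesis of~\cite{ASt}. The second is the hypothesis of~\cite{AS2}, and it is vacuous when $R$ is commutative.

Our result requires some notation. The character group $\wh V$ of $(V,+)$ is a right $R$-module under $(\chi a)(v)=\chi(av)$. For a cyclic submodule $W$ of $\wh V$ and $a\in R$, put
\[\theta_W(a)=|\{\psi\in \wh V\mid \psi R=W,\ \psi a=\psi\}|.\]

Let $J$ be the Jacobson radical of $R$ and write $R/J\cong\prod_{i=1}^s\Mat_{n_i}(\FF_{q_i})$. Lift the diagonal matrix units to orthogonal idempotents $e_{i,j}\in R$ with sum $1$. Let $E$ be the set of the idempotents
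\[e=\sum_{i=1}^s\sum_{j=1}^{k_i}e_{i,j}\qquad (0\le k_i\le n_i).\]
We order $E$ by comparing the vectors $(k_1,\dots,k_s)$ coordinatewise, and we put $|e|=k_1+\dots+k_s$.

For any idempotent $f\in R$, let $G_f=U(fRf)$; thus $G_1=G$ and $G_0$ is the trivial group. Reduction modulo $J$ maps $G_f$ onto a product of general linear groups over finite fields. We write $\St_f$ for the inflation to $G_f$ of the outer tensor product of their Steinberg characters. The set of irreducible characters of a finite group $H$ is denoted by $\Irr(H)$, and the usual inner product of functions on $H$ by $\langle\ ,\ \rangle_H$. For $\rho\in\Irr(G_e)$ and $a\in R$, put
\[\rho^\circ(a)=\begin{cases}\rho(eae), & \text{if } eae\in G_e,\\ 0,&\text{else.}\end{cases}\]

Finally, let $d\le e$ in $E$ and put $f=e-d$. An element $u\in G_e$ with $dud\in G_d$ has a Schur complement $u/d=fuf-fu(dud)\inv uf\in G_f$. For $\sigma\in\Irr(G_d)$ and $\rho\in\Irr(G_e)$, we write
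\begin{align}
\sigma\prec\rho\quad&\text{if}\quad \sum_u\sigma(dud)\,\ov{\rho(u)}\ne0,\label{eq:hor}\\
\sigma\prec'\rho\quad&\text{if}\quad \sum_u\sigma(dud)\St_{f}(u/d)\,\ov{\rho(u)}\ne0,\label{eq:ver}
\end{align}
where both sums are over the $u\in G_e$ with $dud\in G_d$. When $d=e$, both relations are equality. For matrices over a field, they correspond to adding a horizontal and a vertical strip to a partition.

The following is our main result.

\begin{Thm}\label{t:main}
Let $R$ be any finite ring and $V$ a finite left $R$-module. Suppose that $P$ is constant on associates and that $Q$ is constant on similarity classes. Then the complete spectrum of the transition matrix of either walk is labeled by the triples $(W,\rho,\pi)$ in which:
\begin{enumerate}
\item $W=\chi R$ is a cyclic submodule of $\wh V$;
\item $\rho\in\Irr(G_e)$ for some $e\in E$;
\item $\pi\in\Irr(G)$ and $\rho\prec\pi$.
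\end{enumerate}
Such a triple contributes the eigenvalue $\alpha\wh P(\chi)+(1-\alpha)\wh Q(\rho,\pi)$ to the coin-toss walk and the eigenvalue $\wh P(\chi)\wh Q(\rho,\pi)$ to the affine walk, where
\[
\wh P(\chi)=\sum_{b\in V}P(b)\chi(b),\qquad
\wh Q(\rho,\pi)=\sum_{a\in R}Q(a)\,\frac{\sum_{u\in G}\rho^\circ(au)\ov{\pi(u)}}{\sum_{u\in G}\rho^\circ(u)\ov{\pi(u)}}.
\]
It does so with multiplicity $\pi(1)\,m_W(\rho)$, where $m_W(\rho)$ is the non-negative integer
\[
m_W(\rho)=\sum_{\substack{d\in E\\ d\le e}}(-1)^{|e|-|d|}\sum_{\substack{\sigma\in\Irr(G_d)\\ \sigma\prec'\rho}}\langle\theta_W,\sigma\rangle_{G_d}.
\]
\end{Thm}

Multiplicities are algebraic, and they are to be added when several triples give the same number. The denominator in $\wh Q(\rho,\pi)$ is non-zero because $\rho\prec\pi$. The only representation-theoretic data in the statement are the ordinary characters of the groups $G_e$. For commutative $R$ the theorem reduces to the main theorem of~\cite{ASt}, and for $V=R$ and uniform $P$ it supplies the eigenvalues and multiplicities missing from~\cite{AS2}. We shall also see that the hypothesis on $P$ is necessary for a result of this form, and that the one on $Q$ cannot simply be dropped.

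The monoid $M(R)=(R,\cdot)$ has irreducible representations of large dimension, and $Q$ is usually not central in its algebra. The eigenvalues are nevertheless linear in $Q$ because of the next theorem.

\begin{Thm}\label{t:free}
For every finite ring $R$, the restriction to $U(R)$ of every simple $\CC M(R)$-module is multiplicity-free.
\end{Thm}

For $R=\Mat_n(\FF_q)$ this is a consequence of the Pieri rule for finite general linear groups~\cite{Zel,GH}. Harman, Snowden and Zelingher~\cite{HSZ} have described the simple modules of that monoid and used the Pieri rule to decompose arbitrary modules, so we claim no novelty for the results of Section~\ref{sec:monoid} in that case. For a general ring, we identify the restrictions by means of the variant of the Harish-Chandra functors introduced by Crisp, Meir and Onn~\cite{CMO1}, following Dat~\cite{Dat}. For general linear groups over compact discrete valuation rings, it is conjectured in~\cite{CMO2} that these functors define a PSH-algebra in the sense of~\cite{Zel}. That conjecture would imply Theorem~\ref{t:free} for matrix rings over the finite quotients of such rings. We neither use nor prove it. Our argument is an induction over the class of all finite rings, which leaves the class of matrix rings even when it starts there.

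Here is a small illustration of Theorem~\ref{t:main}.

\begin{example}
Let $R=\Mat_2(\ZZ/4\ZZ)$ and $V=(\ZZ/4\ZZ)^2$. Then $E=\{0,e,1\}$ with $e=\mathrm{diag}(1,0)$, and $G_e=\{\pm e\}$ has the two characters $\one$ and $\mathrm{sgn}$. The cyclic submodules of $\wh V$ are $0$, $2\wh V$ and $\wh V$. The permutation character of $G$ on the twelve generators of $\wh V$ is $\pi_1+\pi_2+\pi_3+\pi_6$, where $\pi_i$ is irreducible of degree $i$. Let $p_k$ be the value of $P$ at a vector of additive order $k$. Let $s_+$, $s_-$, $s_2$ and $s_1$ be the $Q$-probabilities that the first row of the multiplier is $(1,0)$, is $(-1,0)$, is $(\pm1,2)$, and has odd second entry, respectively. Put $s_0=s_++s_-+s_2$. The triples with $m_W(\rho)\neq0$ are the following.
\[
\begin{array}{ccc|c|c|c}
W&\rho&\pi&\wh P(\chi)&\wh Q(\rho,\pi)&\text{multiplicity}\\ \hline
0&\one_{G_0}&\pi_1&1&1&1\\
2\wh V&\one_{G_e}&\pi_1&p_1+3p_2-4p_4&s_0+s_1&1\\
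2\wh V&\one_{G_e}&\pi_2&p_1+3p_2-4p_4&s_0-s_1/2&2\\
\wh V&\one_{G_e}&\pi_1&p_1-p_2&s_0+s_1&1\\
\wh V&\one_{G_e}&\pi_2&p_1-p_2&s_0-s_1/2&2\\
\wh V&\mathrm{sgn}&\pi_6&p_1-p_2&s_+-s_-&6\\
\wh V&\pi_3&\pi_3&p_1-p_2&s_++s_--s_2&3
\end{array}
\]
Both $e$ and $1$ occur as idempotents for $W=\wh V$. Over a commutative ring, the idempotent is determined by $W$.
\end{example}

For matrices over a field the multiplicities simplify. Every finite module over $\Mat_n(\FF_q)$ has the form $V=\Mat_{n\times m}(\FF_q)$. Its characters are $\chi_y(b)=\omega(\tr(yb))$ with $y\in\Mat_{m\times n}(\FF_q)$, where $\omega$ is a fixed non-trivial additive character of $\FF_q$. Let $\circ$ denote Harish-Chandra induction and $\one_k$ the trivial character of $\GL_k(\FF_q)$.

\begin{Cor}\label{c:matrix}
Let $R=\Mat_n(\FF_q)$ and $V=\Mat_{n\times m}(\FF_q)$, with $P$ and $Q$ as in Theorem~\ref{t:main}. The spectrum of either walk is labeled by a subspace $C\subseteq\FF_q^m$ of dimension $k\le n$, a character $\rho\in\Irr(\GL_k(\FF_q))$ and an irreducible constituent $\pi$ of $\rho\circ\one_{n-k}$. The eigenvalue is that of Theorem~\ref{t:main} with $\chi=\chi_y$, for any $y$ with column space $C$, and its multiplicity is $\rho(1)\pi(1)$.
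\end{Cor}

The paper is organized as follows. Section~\ref{sec:prelims} collects the facts that we quote. In Section~\ref{sec:monoid} we prove Theorem~\ref{t:free} and a formula for the composition factors of an arbitrary $\CC M(R)$-module. Section~\ref{sec:eigen} contains the proof of Theorem~\ref{t:main}, its special cases and a discussion of its hypotheses.

\section{Preliminaries on rings, groups and monoids}\label{sec:prelims}

Modules over complex algebras are finite dimensional, and $[X:S]$ is the multiplicity of the simple module $S$ as a composition factor of $X$. A simple module of a group and its character are denoted by the same letter.

\subsection{Finite rings}
We use the following standard facts; see~\cite{Lam}. The radical $J$ is nilpotent, and the radical of $eRe$ is $eJe$. If $I\subseteq J$ is an ideal, then an element of $R$ is a unit exactly when it is a unit modulo $I$, and so $U(R/I)=G/(1+I)$. Two idempotents $e,e'$ can be written as $e=ab$ and $e'=ba$ if and only if their images have the same rank in each simple factor of $R/J$.

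The next result is proved for all finite rings in~\cite[Section~1]{ASt}. By passing to the opposite ring, it holds for right modules as well.

\begin{Prop}\label{p:assoc}
If $v,w$ are elements of a finite left $R$-module and $Rv=Rw$, then $w=uv$ for some $u\in G$.
\end{Prop}

\subsection{Group representation theory}
For a finite group $H$, put $\ep_H=|H|\inv\sum_{h\in H}h$. It acts on a unitary representation as the orthogonal projection onto the $H$-fixed vectors.

Let $A$ be an abelian normal subgroup of $H$, let $\xi$ be a linear character of $A$, and let $H_\xi$ be its stabilizer in $H$. For a $\CC H$-module $Y$, let $Y_\xi$ be the subspace on which $A$ acts by $\xi$. We need Clifford's theorem in the following form~\cite[Chapter~6]{Isaacs}.

\begin{Thm}\label{t:clifford}
If $Y$ is simple and $Y_\xi\neq0$, then $Y_\xi$ is a simple $\CC H_\xi$-module and $Y\cong\Ind_{H_\xi}^HY_\xi$. Consequently, $[Z:Y]=[Z_\xi:Y_\xi]$ for every $\CC H$-module $Z$.
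\end{Thm}

We also need three facts about $\GL_n(\FF_q)$. Write $\St_b$ for the Steinberg character of $\GL_b(\FF_q)$.

\begin{Thm}\label{t:field}
Let $n=k+b$, and let $N^+$ and $N^-$ be the groups of upper and lower block unitriangular matrices in $\GL_n(\FF_q)$ with diagonal blocks of sizes $k$ and $b$.
\begin{enumerate}
\item For every $\CC\GL_n(\FF_q)$-module $Y$, the module $\ep_{N^+}\ep_{N^-}Y$ of $\GL_k(\FF_q)\times\GL_b(\FF_q)$ is the Harish-Chandra restriction $\ep_{N^+}Y$.
\item For $\rho\in\Irr(\GL_k(\FF_q))$, both $\rho\circ\one_b$ and $\rho\circ\St_b$ are multiplicity-free.
\item If $n\geq 1$, then $\sum_{j=0}^n(-1)^j\,\one_{n-j}\circ\St_j=0$.
\end{enumerate}
\end{Thm}

The first item is due to Howlett and Lehrer~\cite[Theorem~2.4]{HL}; see also~\cite[Section~2]{CMO1}. For the others, recall from~\cite{Green}, \cite{Zel} or \cite[Chapter~IV]{Mac} that the characters of the groups $\GL_n(\FF_q)$ span, under $\circ$, a tensor product of copies of the ring of symmetric functions. The irreducible characters are the tensor products of Schur functions, and $\one_b$ and $\St_b$ are the complete and elementary symmetric functions $h_b$ and $e_b$ in one of the copies (or the other way round, depending on conventions). Thus (2) is Pieri's rule and (3) is the identity $\sum_j(-1)^jh_{n-j}e_j=0$.

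\subsection{Monoid representation theory}
Write $M=M(R)$. Idempotents $e,e'$ of a finite monoid are $\mathscr J$-equivalent exactly when $e=ab$ and $e'=ba$ for some $a,b$; see~\cite[Chapter~1]{Stbook}. Hence $E$ is a set of representatives of the regular $\mathscr J$-classes of $M$. Comparing ranks modulo $J$ shows that, for $d,c\in E$, one has $d\in McM$ if and only if $d\le c$. The Clifford--Munn--Ponizovskii theorem~\cite[Theorem~5.5]{Stbook} therefore takes the following form.

\begin{Thm}\label{t:CMP}
For $e\in E$ and $\rho\in\Irr(G_e)$, there is a simple $\CC M$-module $\rho^\sharp$, unique up to isomorphism, such that $e\rho^\sharp\cong\rho$ as a $\CC G_e$-module and $eRe\setminus G_e$ annihilates $\rho^\sharp$. Every $a\in M$ with $e\notin MaM$ annihilates $\rho^\sharp$. Each simple $\CC M$-module arises from exactly one pair $(e,\rho)$.
\end{Thm}

If $S$ is a simple module over an algebra $A$ and $c\in A$ is idempotent, then $cS$ is zero or simple over $cAc$. This gives the following.

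\begin{Cor}\label{c:corner}
Let $d,c\in E$ and $\tau\in\Irr(G_d)$. If $d\not\le c$, then $c\tau^\sharp=0$. If $d\le c$, then $c\tau^\sharp$ is the simple $\CC M(cRc)$-module attached to $(d,\tau)$.
\end{Cor}

\section{The multiplicative monoid of a finite ring}\label{sec:monoid}

\subsection{A restriction functor for the group of units}
Fix an idempotent $e\in R$, not necessarily in $E$, and put $f=1-e$. The group $G$ has the subgroups
\[N^+=1+eRf,\qquad N^-=1+fRe,\qquad L=G_e+G_f\cong G_e\times G_f.\]
Put $\ep^\pm=\ep_{N^\pm}$. Since $L$ normalizes $N^\pm$, these idempotents commute with $\CC L$. So, for a $\CC G$-module $Y$, the subspace
\[r_eY=\ep^+\ep^-Y\]
is a $\CC L$-module. This is the restriction functor of~\cite{CMO1}. Propositions~\ref{p:inflate} and~\ref{p:cliff} and the identity~\eqref{eq:stages} below are instances of general properties established there. We give direct proofs of the forms that we need.

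Let $\Omega=\{u\in G\mid eue\in G_e\}$. For $u\in\Omega$ and $a=eue$, block elimination gives
\[u=(1+fua\inv)\,(a+u/e)\,(1+a\inv uf),\qquad u/e=fuf-fua\inv uf.\]
Multiplying out a product in $N^-LN^+$ shows that it lies in $\Omega$ and that its factors are given by this formula. Thus multiplication is a bijection $N^-\times L\times N^+\to\Omega$. We write $\ell(u)=eue+u/e$ for the middle factor.

\begin{Prop}\label{p:rank}
Let $\pi\in\Irr(G)$ and $\kappa\in\Irr(L)$. Define an operator $\Phi$ on $\Hom_\CC(\pi,\kappa)$ by
\[\Phi(t)=\sum_{u\in\Omega}\ell(u)\,t\,u\inv.\]
Then the rank of $\Phi$ is $[r_e\pi:\kappa]$. This number is non-zero if and only if $\sum_{u\in\Omega}\kappa(\ell(u))\ov{\pi(u)}\ne0$.
\end{Prop}
\begin{proof}
Let $t\mapsto t'=|L|\inv\sum_{l\in L}ltl\inv$ be the projection onto $\Hom_{\CC L}(\pi,\kappa)$. Writing $u=n^-ln^+$ and summing, we obtain $\Phi(t)=|\Omega|\,t'\ep^+\ep^-$. The map $\ep^+\ep^-\colon\pi\to r_e\pi$ is a surjection of $\CC L$-modules, and every $\CC L$-homomorphism $r_e\pi\to\kappa$ extends to $\pi$. So the image of $\Phi$ is isomorphic to $\Hom_{\CC L}(r_e\pi,\kappa)$, which proves the first claim.

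Give $\pi$ and $\kappa$ invariant inner products, and $\Hom_\CC(\pi,\kappa)$ the Hilbert--Schmidt inner product. The maps $A(t)=t'\ep^+$ and $B(t)=t\ep^-$ are averages over unitary actions of the groups $LN^+$ and $N^-$, so they are orthogonal projections. Now $\Phi=|\Omega|BA$ and $\tr(BA)=\tr(ABA)=\tr((BA)^*BA)$. Hence $\Phi\neq0$ if and only if $\tr\Phi\ne0$. The trace of $\Phi$ is the sum in the statement.
\end{proof}

We next give two ways of replacing $R$ by a smaller ring. The first passes to a quotient.

\begin{Prop}\label{p:inflate}
Let $I\subseteq J$ be an ideal, let $\pi\in\Irr(G)$, and let $\kappa\in\Irr(L)$ be trivial on $L\cap(1+I)$. If $1+I$ acts non-trivially on $\pi$, then $[r_e\pi:\kappa]=0$. Otherwise, $[r_e\pi:\kappa]$ equals the corresponding multiplicity for $R/I$.
\end{Prop}
\begin{proof}
If $w\in1+I$ and $u\in\Omega$, then $wu\in\Omega$ and $\ell(wu)\equiv\ell(u)\pmod I$, so $\ell(wu)$ and $\ell(u)$ act alike on $\kappa$. Substituting $wu$ for $u$ gives $\Phi(t)=\Phi(t)w\inv$, and hence $\Phi(t)=\Phi(t)\ep_{1+I}$. As $1+I$ is normal in $G$, we have $\ep_{1+I}\pi=0$ unless $1+I$ acts trivially. This proves the first claim. The second holds because $N^+$, $N^-$ and $L$ map onto the corresponding groups of $R/I$.
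\end{proof}

The second passes to a subring. Let $I$ be an ideal with $I^2=0$. We identify $(I,+)$ with the abelian normal subgroup $1+I$ of $G$. Put $I_0=eIe+fIf$. Then $I=eIf\oplus I_0\oplus fIe$, and $1+I_0=L\cap(1+I)$ is normal in $L$.

\begin{Prop}\label{p:cliff}
Let $\kappa\in\Irr(L)$, let $\xi_0$ be a character of $I_0$ with $\kappa_{\xi_0}\ne0$, and extend it to a character $\xi$ of $I$ that is trivial on $eIf+fIe$. Then
\[R'=\{a\in R\mid \xi(ai)=\xi(ia)\text{ for all } i\in I\}\]
is a subring containing $1$ and $e$. The stabilizer of $\xi$ in $G$ is $U(R')$, and the stabilizer of $\xi_0$ in $L$ is $L'=L\cap R'$. For every $\pi\in\Irr(G)$,
\[[r_e\pi:\kappa]=[r'_e\pi_\xi:\kappa_{\xi_0}],\]
where $r'_e$ is the restriction functor of the ring $R'$.
\end{Prop}
\begin{proof}
The set $R'$ is an additive subgroup containing $1$. If $a,b\in R'$, then $\xi(abi)=\xi(bia)=\xi(iab)$, so it is a subring. It contains $e$ because $\xi(ei)=\xi(eie)=\xi(ie)$. A unit $u$ satisfies $\xi(u\inv iu)=\xi(i)$ for all $i$ if and only if $u\in R'$, as one sees on replacing $i$ by $ui$. Also $G\cap R'=U(R')$ by finiteness. Conjugation by $L$ preserves the three summands of $I$, so an element of $L$ fixes $\xi_0$ if and only if it fixes $\xi$. This proves the claims about stabilizers.

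Since $e\in R'$, the subgroups attached to $(R',e)$ are $L'$ and $N^\pm\cap R'$. Let $\delta^\pm=\ep_{N^\pm\cap R'}$, so that $r'_e\pi_\xi=\delta^+\delta^-\pi_\xi$. Let $p\in\CC[1+I]$ and $p_0\in\CC[1+I_0]$ be the primitive idempotents of $\xi$ and $\xi_0$. Then $p=\ep_{1+eIf}\,p_0\,\ep_{1+fIe}$. Since $p_0\in\CC L$, $1+eIf\subseteq N^+$ and $1+fIe\subseteq N^-$, we get
\[(r_e\pi)_{\xi_0}=p_0\ep^+\ep^-\pi=\ep^+p_0\ep^-\pi=\ep^+p\,\ep^-\pi.\]
For $u\in G$, the product $pup$ is $up$ if $u$ fixes $\xi$ and is $0$ otherwise. Therefore
\begin{equation}\label{eq:sandwich}
p\,\ep^\pm p=c_\pm\,\delta^\pm p,\qquad c_\pm=|N^\pm\cap R'|/|N^\pm|>0.
\end{equation}
With respect to an invariant inner product on $\pi$, the operator $T=p\ep^-$ has the same image as $TT^*=p\ep^-p$. By~\eqref{eq:sandwich}, this image is $\delta^-\pi_\xi$. As $\ep^+=\ep^+\delta^+$, it follows that
\[(r_e\pi)_{\xi_0}=\ep^+\delta^-\pi_\xi=\ep^+(r'_e\pi_\xi).\]
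For $v\in r_e'\pi_\xi$, equation~\eqref{eq:sandwich} gives $p\ep^+v=c_+v$. So $\ep^+$ is injective on $r'_e\pi_\xi$, and $(r_e\pi)_{\xi_0}\cong r'_e\pi_\xi$ as $\CC L'$-modules. Now apply Theorem~\ref{t:clifford} to $L$ and $1+I_0$.
\end{proof}

\subsection{Multiplicity one and inversion}
The following theorem is the heart of the paper. The point of the proof is to choose $I$ so that one of the two reductions always makes the ring smaller, until $f$ lies in a semisimple direct factor.

\begin{Thm}\label{t:one}
Let $R$ be a finite ring, $e\in R$ an idempotent and $f=1-e$. Let $\eta$ be either the trivial character of $G_f$ or $\St_f$. Then
\[[r_e\pi:\rho\otimes\eta]\le1\]
for all $\pi\in\Irr(G)$ and $\rho\in\Irr(G_e)$.
\end{Thm}
\begin{proof}
We argue by induction on $|R|$.

Suppose first that $fJ=Jf=0$. The ideal $K$ generated by $f$ then satisfies $KJ=JK=0$. Its image in $R/J$ is generated by a central idempotent. Lift this to an element of $K$, and let $c\in K$ be an idempotent power of the lift. For $a\in R$, the element $ca(1-c)$ lies in $J$ and is fixed by left multiplication by $c$, so it is zero. Likewise $(1-c)ac=0$. Thus $c$ is central, and $Rc$ is semisimple because $Jc=0$. Moreover $f(1-c)\in J$, whence $f(1-c)\in fJ=0$. So $R=Rc\times R(1-c)$ with $f\in Rc$.

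Decompose $R$ as the product of $R(1-c)$ and the simple factors of $Rc$. The groups $G$, $L$ and $N^\pm$ decompose accordingly, and our multiplicity is the product of the multiplicities for the factors. On $R(1-c)$ the component of $e$ is the identity, so the restriction functor is the identity and the contribution is $0$ or $1$. In a simple factor of $Rc$ we may choose a basis in which the component of $e$ is diagonal. The contribution is then $0$ or $1$ by Theorem~\ref{t:field}(1) and~(2) and Frobenius reciprocity.

Suppose next that $fJ\ne0$. Let $k\ge1$ be maximal with $fJ^k\ne0$, and let $I=RfJ^k$ be the ideal additively generated by the elements $afj$ with $a\in R$ and $j\in J^k$. Then
\[0\ne I\subseteq J,\qquad I^2\subseteq RfJ^{2k}=0.\]
Apply Proposition~\ref{p:cliff} to $\kappa=\rho\otimes\eta$, with any admissible $\xi_0$. Since $f+fJf$ acts trivially on $\eta$, the character $\xi_0$ is trivial on $fIf$. Hence
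\begin{equation}\label{eq:kills}
\xi\text{ is trivial on } fI+If.
\end{equation}
In particular $fRf\subseteq R'$, that is, $fR'f=fRf$. Thus $L'=U(eR'e)\times G_f$, and $\kappa_{\xi_0}=\rho'\otimes\eta$ with $\rho'$ simple by Theorem~\ref{t:clifford}. Here $\eta$ is still the trivial or the Steinberg character attached to $f$ in the ring $R'$. By the same theorem, $\pi_\xi$ is zero or a simple $\CC U(R')$-module. So if $R'\neq R$, then
\[[r_e\pi:\rho\otimes\eta]=[r'_e\pi_\xi:\rho'\otimes\eta]\le1\]
by induction. If $R'=R$, then for $a\in R$ and $j\in J^k$ we have $\xi(a\cdot fj)=\xi(fj\cdot a)=1$ by~\eqref{eq:kills}. So $\xi$ is trivial. The normal subgroup $1+I_0$ of $L$ then has a non-zero fixed vector in the simple module $\kappa$, and so acts trivially on it. By Proposition~\ref{p:inflate}, the multiplicity is zero or can be computed in $R/I$. As $I\subseteq J$, the character $\eta$ is again trivial or Steinberg for $R/I$, and induction applies.

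Finally, if $Jf\ne0$, take $k$ maximal with $J^kf\neq0$ and $I=J^kfR$. Then $I^2\subseteq J^{2k}fR=0$. The preceding argument applies without change, except that in the case $R'=R$ we use $\xi(jf\cdot a)=\xi(a\cdot jf)=1$.
\end{proof}

Applying Proposition~\ref{p:rank} and Theorem~\ref{t:one} to the ring $eRe$ identifies the relations \eqref{eq:hor} and \eqref{eq:ver}.

\begin{Cor}\label{c:relations}
Let $d\le e$ in $E$, $\sigma\in\Irr(G_d)$ and $\rho\in\Irr(G_e)$, and form $r_d$ in the ring $eRe$. Then $[r_d\rho:\sigma\otimes\one]$ is $1$ if $\sigma\prec\rho$ and $0$ otherwise. Similarly, $[r_d\rho:\sigma\otimes\St_{e-d}]$ is $1$ if $\sigma\prec'\rho$ and $0$ otherwise.
\end{Cor}

Up to signs, the incidence matrices of the two relations are mutually inverse.

\begin{Prop}\label{p:invert}
Let $d\le e$ in $E$, $\tau\in\Irr(G_d)$ and $\rho\in\Irr(G_e)$. Then
\[\sum_{\substack{c\in E\\ d\le c\le e}}(-1)^{|e|-|c|}\,\bigl|\{\sigma\in\Irr(G_c)\mid\tau\prec\sigma\prec'\rho\}\bigr|\]
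equals $1$ if $(d,\tau)=(e,\rho)$, and equals $0$ otherwise.
\end{Prop}
\begin{proof}
The case $d=e$ is clear. Replacing $R$ by $eRe$, we may assume that $d<e=1$. Fix $c$ and put $d_1=d$, $d_2=c-d$ and $d_3=1-c$. Let $\ep^+_{1,2}$, $\ep^+_{2,3}$, $\ep^+_{12,3}$, $\ep^+_{1,23}$ and $\ep^+_{1,2,3}$ be the averages over the groups
\[1+d_1Rd_2,\quad 1+d_2Rd_3,\quad 1+cRd_3,\quad 1+d_1R(1-d),\quad 1+\sum_{i<j}d_iRd_j,\]
respectively. Define the elements with superscript $-$ using the opposite blocks. The last group is the product of the first and third, and also of the second and fourth. Thus $\ep^\pm_{1,2}\ep^\pm_{12,3}=\ep^\pm_{1,2,3}=\ep^\pm_{2,3}\ep^\pm_{1,23}$. Moreover, $\ep^-_{1,2}\in\CC[G_c\times G_{1-c}]$ commutes with $\ep^+_{12,3}$, and $\ep^-_{2,3}\in\CC[G_d\times G_{1-d}]$ commutes with $\ep^+_{1,23}$. Hence
\begin{equation}\label{eq:stages}
(\ep^+_{1,2}\ep^-_{1,2})(\ep^+_{12,3}\ep^-_{12,3})=\ep^+_{1,2,3}\ep^-_{1,2,3}=(\ep^+_{2,3}\ep^-_{2,3})(\ep^+_{1,23}\ep^-_{1,23}).
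\end{equation}

Apply this element to $\rho$, and take the multiplicity of $\tau\otimes\one\otimes\St_{d_3}$ in the resulting module for $G_{d_1}\times G_{d_2}\times G_{d_3}$. The left-hand side gives
\[\sum_{\sigma\in\Irr(G_c)}[r_d\sigma:\tau\otimes\one]\,[r_c\rho:\sigma\otimes\St_{1-c}],\]
which by Corollary~\ref{c:relations} is the cardinality in the statement. The right-hand side gives $[r_{c-d}Y:\one\otimes\St_{1-c}]$, where $r_{c-d}$ is formed in the ring $D=(1-d)R(1-d)$ and $Y$ is the $\CC U(D)$-module $\Hom_{\CC G_d}(\tau,r_d\rho)$. As $Y$ does not depend on $c$, it suffices to show that
\begin{equation}\label{eq:alt}
\sum_{d\le c\le e}(-1)^{|e|-|c|}\,[r_{c-d}Y':\one\otimes\St_{1-c}]=0
\end{equation}
for every simple $\CC U(D)$-module $Y'$.

Apply Proposition~\ref{p:inflate} to the radical of $D$. Either all the terms of~\eqref{eq:alt} vanish, or we may replace $D$ by its semisimple quotient $\prod_i\Mat_{m_i}(\FF_{q_i})$ and write $Y'=\bigotimes_iY'_i$. As $c$ varies, the ranks $(j_1,\dots,j_s)$ of $1-c$ run once through all vectors with $0\le j_i\le m_i$. By Theorem~\ref{t:field}(1), the left-hand side of~\eqref{eq:alt} is
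\[\prod_{i=1}^s\ \sum_{j=0}^{m_i}(-1)^j\langle Y'_i,\one_{m_i-j}\circ\St_j\rangle.\]
Some $m_i$ is positive because $d\neq1$, so this is zero by Theorem~\ref{t:field}(3).
\end{proof}

\subsection{The representation theory of the multiplicative monoid}
We now transfer these results to $M=M(R)$. The next theorem is a precise form of Theorem~\ref{t:free}.

\begin{Thm}\label{t:restrict}
Let $e\in E$ and $\rho\in\Irr(G_e)$. As a $\CC G$-module,
\[\rho^\sharp\cong\bigoplus_{\pi\in\Irr(G),\ \rho\prec\pi}\pi.\]
If $Q=\sum_aQ(a)a\in\CC M$ is constant on similarity classes, then it acts on the summand $\pi$ as the scalar $\wh Q(\rho,\pi)$.
\end{Thm}
\begin{proof}
Put $S=\rho^\sharp$ and identify $eS$ with $\rho$. Let $a\in R$ with $aeS\ne0$. By Theorem~\ref{t:CMP}, $e=y(ae)z$ for some $y,z\in R$, so $|Re|\le|Rae|$. Hence $Rae=Re$, and $ae\in Ge$ by Proposition~\ref{p:assoc}. Symmetrically, $eaS\neq0$ implies $ea\in eG$. Since $S$ is simple, we have $S=\CC M\cdot eS$, and $e\,\CC Mv\neq0$ whenever $0\ne v\in S$. We conclude that
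\begin{equation}\label{eq:gen}
S=\CC G\cdot eS,\qquad\text{and}\qquad eGv=\{0\}\ \text{ implies }\ v=0.
\end{equation}

For $\pi\in\Irr(G)$, consider the linear maps
\[\Hom_\CC(\pi,eS)\xrightarrow{\ \beta\ }\Hom_{\CC G}(\pi,S)\xrightarrow{\ \gamma\ }\Hom_\CC(\pi,eS)\]
given by $\beta(t)=\sum_{u\in G}utu\inv$ and $\gamma(h)=eh$. By the first part of~\eqref{eq:gen} and semisimplicity, every $\CC G$-homomorphism $\pi\to S$ lifts to $\CC G\otimes_\CC eS$. An equivariant lift has the form $v\mapsto\sum_uu\otimes t(u\inv v)$, so $\beta$ is surjective. By the second part of~\eqref{eq:gen}, $\gamma$ is injective. Hence the multiplicity of $\pi$ in $S$ is the rank of $\gamma\beta$. Since $eue$ annihilates $S$ when $u\notin\Omega$, we have
\[\gamma\beta(t)=\sum_{u\in\Omega}(eue)\,t\,u\inv.\]
This is the operator $\Phi$ of Proposition~\ref{p:rank} for $\kappa=\rho\otimes\one$. The multiplicity is therefore $[r_e\pi:\rho\otimes\one]$, and Corollary~\ref{c:relations} gives the decomposition.

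The element $Q$ commutes with $G$. As $S$ is multiplicity-free, Schur's lemma shows that $Q$ acts on the summand $\pi$ as a scalar $\lambda$. The element $z=\sum_{u\in G}\ov{\pi(u)}u$ maps $S$ into that summand, so $eQz=\lambda ez$ on $S$. For $a\in R$ we have $\tr_S(ea)=\tr_S(eae)=\rho^\circ(a)$. Taking traces yields
\[\sum_{a\in R}Q(a)\sum_{u\in G}\rho^\circ(au)\ov{\pi(u)}=\lambda\sum_{u\in G}\rho^\circ(u)\ov{\pi(u)}.\]
The last sum is non-zero since $\rho\prec\pi$. So $\lambda=\wh Q(\rho,\pi)$.
\end{proof}

\begin{Rmk}
Let $Z\subseteq\CC M$ be the subalgebra of elements constant on similarity classes. Averaging the surjection $\CC M\to\prod_\rho\End_\CC(\rho^\sharp)$ over conjugation by $G$ shows that $Z$ maps onto $\prod_\rho\End_{\CC G}(\rho^\sharp)$, with nilpotent kernel. So Theorem~\ref{t:free} is equivalent to the commutativity of $Z$ modulo its radical. It also follows that the linear forms $Q\mapsto\wh Q(\rho,\pi)$ on $Z$ are linearly independent. In particular, no two pairs $(\rho,\pi)$ give the same form.
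\end{Rmk}

In~\cite{ASt}, composition factors are computed by a M\"obius inversion formula that requires the idempotents to form a submonoid. This usually fails in $M(R)$, and the following theorem takes its place.

\begin{Thm}\label{t:factors}
Let $X$ be a $\CC M$-module with character $\theta$. For $e\in E$ and $\rho\in\Irr(G_e)$,
\[[X:\rho^\sharp]=\sum_{\substack{c\in E\\ c\le e}}(-1)^{|e|-|c|}\sum_{\substack{\sigma\in\Irr(G_c)\\ \sigma\prec'\rho}}\langle\theta,\sigma\rangle_{G_c}.\]
\end{Thm}
\begin{proof}
Both sides are additive on short exact sequences, so we may take $X=\tau^\sharp$ with $\tau\in\Irr(G_d)$ and $d\in E$. The restriction of $\theta$ to $G_c$ is the character of $cX$. By Corollary~\ref{c:corner}, and by Theorem~\ref{t:restrict} for the ring $cRc$, the inner product $\langle\theta,\sigma\rangle_{G_c}$ is $1$ if $d\le c$ and $\tau\prec\sigma$, and is $0$ otherwise. So the right-hand side vanishes if $d\not\le e$, and otherwise it is the sum evaluated in Proposition~\ref{p:invert}.
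\end{proof}

\section{Eigenvalues}\label{sec:eigen}

Let $\CC V$ be the vector space with basis $\{[v]\mid v\in V\}$. It is a $\CC M$-module via $a[v]=[av]$. Complex-valued functions $P$ on $V$ and $Q$ on $R$ act on it by
\[P[v]=\sum_{b\in V}P(b)[v+b],\qquad Q[v]=\sum_{a\in R}Q(a)[av].\]
When $P$ and $Q$ are probabilities, the transition matrices of the coin-toss walk and the affine walk are the transposes of the matrices of $\alpha P+(1-\alpha)Q$ and $PQ$.

We first dispose of $P$. The argument combines the Fourier transform, as used in~\cite{CDG}, with the ordering by cyclic submodules used in~\cite{AS1,AS2}.

\begin{Prop}\label{p:filter}
The $\CC M$-module $\CC V$ has a filtration with one quotient $X_W$ for each cyclic submodule $W=\chi R$ of $\wh V$, and the character of $X_W$ is $\theta_W$. Every $P$ that is constant on associates preserves the filtration and acts on $X_W$ as the scalar $\wh P(\chi)$.
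\end{Prop}
\begin{proof}
Identify $\CC V$ with the space of functions on $\wh V$ by sending $[v]$ to $\psi\mapsto\psi(v)$. The actions become
\begin{equation}\label{eq:fourier}
(a\varphi)(\psi)=\varphi(\psi a),\qquad (P\varphi)(\psi)=\wh P(\psi)\varphi(\psi).
\end{equation}
List the cyclic submodules as $W_1,\dots,W_n$ in order of non-increasing cardinality. Let $F_i$ consist of the functions supported on the generators of $W_1,\dots,W_i$. If $\psi a$ generates $W_j$, then $\psi R\supseteq W_j$, so $\psi R=W_k$ for some $k\le j$. Hence $F_i$ is a $\CC M$-submodule.

The quotient $X_{W_i}=F_i/F_{i-1}$ has as a basis the indicator functions of the generators $\psi$ of $W_i$. The diagonal entry of $a$ at $\psi$ is $1$ if $\psi a=\psi$ and $0$ otherwise, so the character is $\theta_{W_i}$. Finally, the generators of $W_i$ form one $G$-orbit by Proposition~\ref{p:assoc}, and $\wh P(\psi u)=\sum_bP(b)\psi(ub)=\wh P(\psi)$ for $u\in G$.
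\end{proof}

We can now prove a statement stronger than Theorem~\ref{t:main}: all the operators under consideration are triangular in a single basis.

\begin{Thm}\label{t:triangular}
There is a basis of $\CC V$, depending only on $R$ and $V$, with the following properties.
\begin{enumerate}
\item Each basis vector is labeled by a triple $(W,\rho,\pi)$ as in Theorem~\ref{t:main}, and each triple labels exactly $\pi(1)m_W(\rho)$ vectors.
\item Every $P\colon V\to\CC$ that is constant on associates is upper triangular, with diagonal entry $\wh P(\chi)$ at a vector labeled $(\chi R,\rho,\pi)$.
\item Every $Q\colon R\to\CC$ that is constant on similarity classes is upper triangular, with diagonal entry $\wh Q(\rho,\pi)$ at such a vector.
\end{enumerate}
\end{Thm}
\begin{proof}
Refine the filtration of Proposition~\ref{p:filter} to a composition series of $\CC M$-modules. Since $P$ is scalar on each $X_W$, it preserves the refinement and acts as $\wh P(\chi)$ on every composition factor coming from $W=\chi R$. By Theorem~\ref{t:factors}, $[X_W:\rho^\sharp]=m_W(\rho)$; in particular $m_W(\rho)$ is a non-negative integer. In each composition factor $\rho^\sharp$, choose a basis adapted to the decomposition of Theorem~\ref{t:restrict}. By that theorem, every $Q$ as in (3) is diagonal in this basis, with the entry $\wh Q(\rho,\pi)$ repeated $\pi(1)$ times. Lift these bases to $\CC V$, starting from the bottom of the series.
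\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In the basis of Theorem~\ref{t:triangular}, the operators $\alpha P+(1-\alpha)Q$ and $PQ$ are triangular. Their diagonal entries are the stated numbers, with the stated multiplicities.
\end{proof}

The same proof gives the spectrum of any mixture or composition of such walks, even if they are driven by different measures.

We turn to special cases, beginning with the main theorem of~\cite{ASt}.

\begin{Rmk}
Let $R$ be commutative. Then $E$ is the Boolean lattice of all idempotents, each $\St_f$ is trivial, and $G_e=G_d\times G_{e-d}$ for $d\le e$. Both $\sigma\prec\rho$ and $\sigma\prec'\rho$ mean that $\rho=\sigma\otimes\one$. So $\pi$ is determined by $\rho$, and $\wh Q(\rho,\pi)=\sum_aQ(a)\rho^\circ(a)$.

Let $e_W$ be the least idempotent acting as the identity on $W$. If $d\not\ge e_W$, then $\theta_W$ vanishes on $G_d$. If $d\ge e_W$, then $G_d$ maps onto $U(R/\ann(W))$ and $\theta_W$ restricts to the inflation of the regular character of that group. Hence $m_W(\rho)=0$ unless $e\ge e_W$ and $\rho$ is inflated from $U(R/\ann(W))$. In that case $m_W(\rho)=\sum_{e_W\le d\le e}(-1)^{|e|-|d|}$, which is $1$ for $e=e_W$ and $0$ otherwise. We obtain one eigenvalue for each cyclic $W$ and each character of $U(R/\ann(W))$, with the value given in~\cite[Section~4]{ASt}.
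\end{Rmk}

Next we take $P$ uniform. The case $V=R$ of the following corollary is the chain of~\cite{AS2}.

\begin{Cor}\label{c:uniform}
Let $P$ be uniform, let $Q$ be constant on similarity classes, and put $\theta(a)=|\{v\in V\mid av=v\}|$. The spectrum of the coin-toss walk consists of $1$, taken once, and of the numbers $(1-\alpha)\wh Q(\rho,\pi)$ with $0\neq e\in E$, $\rho\in\Irr(G_e)$ and $\rho\prec\pi\in\Irr(G)$, taken with multiplicity
\[\pi(1)\sum_{d\le e}(-1)^{|e|-|d|}\sum_{\substack{\sigma\in\Irr(G_d)\\ \sigma\prec'\rho}}\langle\theta,\sigma\rangle_{G_d}.\]
\end{Cor}
\begin{proof}
We have $\wh P(\chi)=0$ unless $W=0$. The module $X_0$ is the trivial $\CC M$-module, which is the simple module attached to $e=0$, and it contributes the eigenvalue $1$. The trivial module does not occur in $X_W$ for $W\ne0$, since $\theta_W(0)=0$. Now sum the multiplicities of Theorem~\ref{t:main} over $W$, and use that $\sum_W\theta_W$ is the character $\theta$ of $\CC V$.
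\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:matrix}]
Here $E=\{e_0,\dots,e_n\}$ with $e_k$ of rank $k$, and $G_{e_k}=\GL_k(\FF_q)$. Let $\rho\in\Irr(G_{e_k})$. By Corollary~\ref{c:relations} and Theorem~\ref{t:field}(1), $\rho\prec\pi$ if and only if $\pi$ occurs in $\rho\circ\one_{n-k}$. So $\rho^\sharp$ restricts to $\rho\circ\one_{n-k}$ and has dimension $\binom nk_q\rho(1)$.

Since $\chi_ya=\chi_{ya}$, the cyclic submodules $W$ correspond to the column spaces $C$. If $\dim C=k$, a choice of basis of $C$ identifies the generators of $W$ with the $k\times n$ matrices of rank $k$. Then $\theta_W$ vanishes on $G_{e_j}$ for $j<k$ and is the regular character on $G_{e_k}$. Hence $m_W(\rho)=\rho(1)$ for $\rho\in\Irr(G_{e_k})$. These composition factors have total dimension $\binom nk_q|\GL_k(\FF_q)|=\dim X_W$, so there are no others.
\end{proof}

We close with the hypotheses of Theorem~\ref{t:main}. Some condition on $Q$ is needed whenever $G$ is non-abelian. Indeed, take $V=R$, $\alpha=0$ and $Q$ supported on $G$. The walk then contains the random walk on $G$ driven by $Q$. By Frobenius's factorization of the group determinant, the eigenvalues of the latter are not all linear forms in an unrestricted $Q$. The condition on $P$ cannot be weakened at all for the coin-toss walk, even over a commutative ring.

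\begin{Prop}\label{p:sharp}
Let $P$ be any probability on $V$ and let $Q$ be uniform on $G$. Suppose that there are constants $b_i,c_i\in\CC$, for $1\le i\le|V|$, such that for every $\alpha\in[0,1]$ the eigenvalues of the coin-toss walk, with multiplicities, are the numbers $\alpha b_i+(1-\alpha)c_i$. Then $P$ is constant on associates.
\end{Prop}
\begin{proof}
The homogeneous polynomials $\det(z-xP-yQ)$ and $\prod_i(z-xb_i-yc_i)$ agree when $x+y=1$, and so they are equal. Put $x=1$. By~\eqref{eq:fourier}, the functions supported on a $G$-orbit $\mathcal O\subseteq\wh V$ form an invariant subspace, on which $P$ is diagonal and $Q$ is the averaging operator, of rank one. The corresponding factor of the determinant is
\[\prod_{\psi\in\mathcal O}\bigl(z-\wh P(\psi)\bigr)\cdot\Bigl(1-\frac{y}{|\mathcal O|}\sum_{\psi\in\mathcal O}\frac1{z-\wh P(\psi)}\Bigr).\]
By unique factorization, it is a product of some of the $z-b_i-yc_i$. It has degree one in $y$, so exactly one of these factors, say $z-b-yc$, involves $y$. Dividing by the value at $y=0$ gives
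\[\frac1{|\mathcal O|}\sum_{\psi\in\mathcal O}\frac1{z-\wh P(\psi)}=\frac c{z-b}.\]
The left-hand side has a pole at every value of $\wh P$ on $\mathcal O$. Therefore $\wh P$ is constant on each $G$-orbit, and $P$ is constant on associates by Fourier inversion.
\end{proof}

\end{document}
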